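\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dir}{\mathsf{d}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title{Sharp stability bounds for $V$-geometric ergodicity\\ under weak perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ and $Q$ be Markov kernels which satisfy a drift condition with coefficient $\delta$ and are at distance at most $\Delta$ in the weak norm of the Keller--Liverani theory. Assume that $P$ is $V$-geometrically ergodic with rate $\rho$, and set $\alpha=\max(\rho,\delta)$, $\beta=\min(\rho,\delta)$. We prove that the worst possible rate of $Q$ exceeds $\alpha$ by a quantity of exact order $\Delta^{1-\ln\alpha/\ln\beta}$ if $\rho\neq\delta$, and of exact order $\ln\ln\Delta^{-1}/\ln\Delta^{-1}$ if $\rho=\delta$. The upper bounds are explicit and improve the approximation theorems of Herv\'e and Ledoux. For $\rho<\delta$ they replace a logarithmic modulus by a power. We also find the best constant in the $\Delta\ln\Delta^{-1}$ estimate for the invariant measures, and the best bound on the essential spectral radius under drift and minorization conditions. The results are applied to the truncation of discrete kernels.
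\end{abstract}

%=====================
\section{Introduction}\label{sec-intro}
%=====================

In this paper $P$ and $Q$ are two Markov kernels on a measurable space $(\X,\cX)$, and $V:\X\to[1,+\infty)$ is measurable. We write $\cB_0$ and $\cB_1$ for the Banach spaces of measurable functions $f:\X\to\C$ defined by the norms
$$\|f\|_0:=\sup_{x\in\X}|f(x)|,\qquad \|f\|_1:=\sup_{x\in\X}|f(x)|/V(x).$$
The operator norm on $\cB_1$ is also written $\|\cdot\|_1$, and the operator norm from $\cB_0$ to $\cB_1$ is written $\|\cdot\|_{0,1}$. Three conditions are used. The kernel $P$ is \emph{$V$-geometrically ergodic} with rate $\rho\in(0,1)$ and constant $C\geq1$ if it has an invariant probability measure $\pi$ with $\pi(V)<\infty$ and
\begin{equation}\label{V}
\forall n\geq0,\quad \|P^n-\pi(\cdot)1_\X\|_1\leq C\rho^n. \tag{$V$}
\end{equation}
A kernel $T$ satisfies the \emph{weak drift condition} with constants $\delta\in(0,1)$ and $L>0$ if
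\begin{equation}\label{WD}
TV\leq\delta V+L\,1_\X. \tag{WD}
\end{equation}
Finally $Q$ is a \emph{weak perturbation} of $P$ of size $\Delta>0$ if
\begin{equation}\label{CD}
\|Q-P\|_{0,1}\leq\Delta. \tag{$C_\Delta$}
\end{equation}
Unlike the smallness of $\|Q-P\|_1$ required by the classical theory \cite{Kar96}, Condition~\eqref{CD} is suited to truncations and numerical schemes \cite{SS00,FHL13,HL14}. We set
$$B:=\frac{L}{1-\delta},\qquad \alpha:=\max(\rho,\delta),\qquad \beta:=\min(\rho,\delta).$$

Assume \eqref{V}, \eqref{CD}, and \eqref{WD} for both kernels. We study two questions.
\begin{enumerate}[(Q1)]\itshape
\item Given $r\in(\alpha,1)$, how small must $\Delta$ be for $Q$ to be $V$-geometrically ergodic with rate $r$? What is the associated constant, and how far is the invariant measure $\pi_Q$ from $\pi$?
\item Can the answers to (Q1) be improved?
\end{enumerate}
Herv\'e and Ledoux \cite[Th.~3.1 and 4.1]{HL14} gave explicit answers to (Q1) when one kernel is a finite-rank approximation of the other. Here both questions are solved by means of the single quantity
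\begin{equation}\label{Phi}
\Phi(r):=\frac{C^{\ln r/\ln\rho}\ \Delta^{1-\ln r/\ln\beta}}{r-\alpha},\qquad r\in(\alpha,1).
\end{equation}
If $\Phi(r)\leq r(1-r)/(12B^2)$, then $Q$ has rate $r$ with constant $12B^2C/(r-\beta)$ (Theorem~\ref{th-upper}). If $\Phi(r)$ exceeds a constant depending only on $(\rho,\delta,L)$, then some admissible $Q$ has no rate smaller than $r$ (Theorem~\ref{th-lower}, for $C\geq2$ and $B>1$). Consequently, as $\Delta\to0$, the worst possible rate $\rho^*(\Delta)$ of $Q$ satisfies
\begin{equation}\label{intro-rate}
\rho^*(\Delta)-\alpha\asymp\Delta^{1-\ln\alpha/\ln\beta}\ \text{ if }\rho\neq\delta,\qquad
\rho^*(\Delta)-\delta\sim\delta\ln\delta^{-1}\,\frac{\ln\ln\Delta^{-1}}{\ln\Delta^{-1}}\ \text{ if }\rho=\delta.
\end{equation}
The worst possible value $d^*(\Delta)$ of $\|\pi_Q-\pi\|_{TV}:=\sup_{\|f\|_0\leq1}|\pi_Q(f)-\pi(f)|$ satisfies
\begin{equation}\label{intro-TV}
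d^*(\Delta)\sim\frac{B}{\ln\beta^{-1}}\ \Delta\ln\Delta^{-1}
\end{equation}
(Propositions~\ref{pro-TV} and \ref{pro-TV-lower}). No finite-rank assumption, no prior ergodicity of $Q$ and no estimate of the essential spectral radius $r_{ess}(P)$ is needed. The last quantity has its own interest, and \cite{HL14} ends by asking whether the bound on $r_{ess}(P)$ obtained there under drift and minorization conditions can be improved. The best such bound is computed in Section~\ref{sec-ess}. Truncation is treated in Section~\ref{sec-appli}.

We now compare these results with earlier work. That every $r>\alpha$ is a rate for $Q$ once $\Delta$ is small was proved in \cite{FHL13} from the Keller--Liverani theorem \cite{KL99}. This was made explicit in \cite{HL14} with the estimates of \cite{Liv01}. The condition of \cite{HL14} forces $\Delta^{1-\ln r/\ln\delta}\leq r-\alpha$, see \eqref{HL-threshold}. When $\rho<\delta$, it therefore only reaches rates with $r-\delta$ at least of order $\ln\ln\Delta^{-1}/\ln\Delta^{-1}$, whereas \eqref{intro-rate} gives a power of $\Delta$. When $\rho\geq\delta$, the exponent of $\Delta$ in \eqref{Phi} is the Keller--Liverani exponent, and we show that it is optimal even for finite stochastic matrices. The exponent of $C$ in \eqref{Phi} is optimal in all cases. Moreover, for $\rho\ne\delta$ our constant stays bounded as $r\downarrow\alpha$, while that of \cite{HL14} tends to infinity. We do not know of earlier matching bounds for the rate. Our proofs use no resolvent, but they borrow from \cite{KL99} the idea of splitting time at a lag of order $\ln\Delta^{-1}$. Another time-domain method, for transfer operators whose approximation contracts in the weak norm, is due to Galatolo, Nisoli and Saussol \cite{GNS15}. Assertion~$(b)$ of Proposition~\ref{pro-criteria} is in the same spirit.

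Bounds of order $\Delta\ln\Delta^{-1}$ for the invariant measures appear in \cite{Twe98} for truncations of monotone chains. In the general case the leading constant is $B(1+B)/\ln\rho^{-1}$ in \cite[Prop.~2.1]{HL14}, and $eB/(1-\rho)$ in the later works \cite{RS18,MRS20}. These constants blow up as $\rho\to1$, while the one in \eqref{intro-TV} never exceeds $B/\ln\delta^{-1}$. Our upper bound adds one use of the drift condition to the summation argument of \cite{Mit05}. The logarithm is known to be necessary in the analogous problem for Ulam's method \cite{BM01}. Bounds of another type, under a minorization condition, are derived from Poisson's equation in \cite{HLP}. Work related to Section~\ref{sec-ess} is discussed there.

%=====================
\section{Notations and preliminary estimates}\label{sec-prelim}
%=====================

The Dirac mass at $x$ is denoted by $\dir_x$. For a signed measure $\mu$ with $|\mu|(V)<\infty$, set $\|\mu\|_0:=|\mu|(1_\X)=\|\mu\|_{TV}$ and $\|\mu\|_1:=|\mu|(V)$. These norms are dual to those of $\cB_0$ and $\cB_1$. Hence Markov kernels do not increase $\|\cdot\|_0$, and under \eqref{CD} we have, for any $K\geq\|Q-P\|_1$,
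\begin{equation}\label{pert}
\|\mu(Q-P)\|_0\leq\Delta\|\mu\|_1,\qquad \|\mu(Q-P)\|_1\leq K\|\mu\|_1.
\end{equation}
We shall use both telescoping identities
\begin{equation}\label{tele}
Q^n-P^n=\sum_{j=0}^{n-1}P^j(Q-P)Q^{n-1-j}=\sum_{j=0}^{n-1}Q^j(Q-P)P^{n-1-j}.
\end{equation}

Let $T$ be a Markov kernel satisfying \eqref{WD}. Then $T^nV\leq\delta^nV+B(1-\delta^n)$. It follows that $1\leq\delta+L\leq B$ and $\|T^n\|_1\leq B$. Every $T$-invariant probability measure $\pi_T$ satisfies $\pi_T(V)\leq B$: integrate $T^n(V\wedge t)\leq(\delta^nV+B)\wedge t$, and let $n$ and then $t$ go to infinity. Since $\|\mu T^n\|_1\leq|\mu|(T^nV)$, we also have the Doeblin--Fortet inequalities of \cite{FHL13}:
\begin{equation}\label{DF}
\|\mu T\|_1\leq\delta\|\mu\|_1+L\|\mu\|_0,\qquad \|\mu T^n\|_1\leq\delta^n\|\mu\|_1+B\|\mu\|_0.
\end{equation}

A signed measure $\mu$ is called \emph{centered} if $\mu(1_\X)=0$. The weighted Dobrushin coefficient (see e.g.~\cite{RS18}) is
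$$\tau(T):=\sup\big\{\|\mu T\|_1:\ \mu\text{ centered},\ \|\mu\|_1\leq1\big\}.$$
It is submultiplicative, so that $\rho_V(T):=\lim_n\tau(T^n)^{1/n}$ exists. Condition~\eqref{V} implies
\begin{equation}\label{E}
\forall n\geq0,\quad\tau(P^n)\leq C\rho^n, \tag{$E$}
\end{equation}
and our upper bounds only need \eqref{E}. By the next lemma, $T$ is $V$-geometrically ergodic if and only if $\rho_V(T)<1$, and $\rho_V(T)$ is then the infimum of its rates.

\begin{lem}\label{lem-tau}
Let $T$ be a Markov kernel satisfying \eqref{WD} and $\sum_n\tau(T^n)<\infty$. Then $T$ has a unique invariant probability measure $\pi_T$, and
$\|T^n-\pi_T(\cdot)1_\X\|_1\leq(1+B)\,\tau(T^n)$ for all $n\ge0$.
\end{lem}
\begin{proof}
We have $\|\dir_xT^{n+1}-\dir_xT^n\|_1\leq\tau(T^n)\|\dir_xT-\dir_x\|_1$. Hence $\dir_xT^n$ converges in $\|\cdot\|_1$ to an invariant probability measure $\pi_T$. For every $y$, the measure $\dir_y-\pi_T$ is centered with norm at most $(1+B)V(y)$. This gives the inequality, and uniqueness follows.
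\end{proof}

The next proposition answers the part of (Q1) concerning invariant measures. The mixing time of $P$ is added to the logarithm instead of multiplying it.

\begin{pro}\label{pro-TV}
Assume \eqref{E}, \eqref{CD} with $\Delta\leq1$, and \eqref{WD} for $P$ and $Q$. Set
$$\Gamma:=\left\lceil\frac{\ln(2/\Delta)}{\ln\beta^{-1}}\right\rceil+\left\lceil\frac{\ln(C(1+B))}{\ln\rho^{-1}}\right\rceil+\frac1{1-\rho}.$$
Then $\sup_n\|\mu Q^n-\mu P^n\|_{TV}\leq\max(\mu(V),B)\,\Gamma\Delta$ for every probability measure $\mu$ with $\mu(V)<\infty$. Moreover every $Q$-invariant probability measure $\pi_Q$ satisfies
\begin{equation}\label{TV}
\|\pi_Q-\pi\|_{TV}\leq B\,\Gamma\Delta.
\end{equation}
\end{pro}
\begin{proof}
Set $D:=\max(\mu(V),B)$ and $\nu_j:=\mu Q^j(Q-P)$. We have $\mu Q^j(V)\leq D$. Thus the centered measure $\nu_j$ satisfies $\|\nu_j\|_0\leq D\Delta$ and $\|\nu_j\|_1\leq\mu Q^j(QV+PV)\leq2D$. Let $N$ be the first term of $\Gamma$, so that $2\beta^N\leq\Delta$. We claim that
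$$\forall i\geq0,\quad\|\nu_jP^{N+i}\|_0\leq C(1+B)\rho^i\,D\Delta.$$
If $\beta=\rho$, this is immediate from \eqref{E}. If $\beta=\delta$, then \eqref{DF} gives $\|\nu_jP^N\|_1\leq(1+B)D\Delta$, and we apply \eqref{E} to the remaining $i$ steps. Besides, $\|\nu_jP^m\|_0\leq D\Delta$ for all $m$. The second identity in \eqref{tele} now yields
$$\|\mu Q^n-\mu P^n\|_0\leq D\Delta\Big(N+\sum_{i\geq0}\min\big(1,C(1+B)\rho^i\big)\Big)\leq D\,\Gamma\Delta.$$
For \eqref{TV}, take $\mu=\pi_Q$ and let $n\to\infty$.
\end{proof}

\begin{rem}\label{rem-sub}
The approximating kernels of \cite{HL14} are only sub-Markov. This case reduces to ours. Let $\widehat P$ be a sub-Markov kernel satisfying \eqref{WD}, with an invariant measure $\widehat\pi$ normalized to mass one, and a bounded function $\phi$ such that $\widehat P\phi=\phi$ and $\widehat\pi(\phi)=1$. Set
$$Qf:=\widehat Pf+\widehat\pi(f)\,(1_\X-\widehat P1_\X).$$
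This Markov kernel leaves $\widehat\pi$ invariant, satisfies \eqref{WD} with $L+B$ in place of $L$, and $\|Q-P\|_{0,1}\leq2\|\widehat P-P\|_{0,1}$. It coincides with $\widehat P$ on the invariant subspace $\{f:\widehat\pi(f)=0\}$, so that
$$\widehat P^nf-\widehat\pi(f)\phi=Q^n\big(f-\widehat\pi(f)\phi\big),\qquad Q^nf-\widehat\pi(f)1_\X=\widehat P^n\big(f-\widehat\pi(f)1_\X\big).$$
Hence the convergences $\widehat P^n\to\widehat\pi(\cdot)\phi$ and $Q^n\to\widehat\pi(\cdot)1_\X$ hold with the same rates. Either one forces $\phi=\lim_n\widehat P^n1_\X\in[0,1]$, so the constants differ by a factor at most $1+B$.
\end{rem}

%=====================
\section{From $P$ to $Q$: solution to (Q1)}\label{sec-upper}
%=====================

\begin{theo}\label{th-upper}
Assume \eqref{E}, \eqref{CD}, and \eqref{WD} for $P$ and $Q$. Let $r\in(\alpha,1)$ be such that
\begin{equation}\label{cond}
\Phi(r)\leq\frac{r(1-r)}{12B^2},
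\end{equation}
with $\Phi$ defined in \eqref{Phi}. Then $Q$ has a unique invariant probability measure $\pi_Q$, and
\begin{equation}\label{concl}
\forall n\geq0,\quad\|Q^n-\pi_Q(\cdot)1_\X\|_1\leq\frac{12B^2C}{r-\beta}\ r^n.
\end{equation}
\end{theo}

For comparison, \cite[Th.~3.1]{HL14} requires $\Delta\leq\varepsilon_1$ and gives a constant larger than $r/(2\varepsilon_1)$. There $\varepsilon_1\leq r^{n_2}/h$, where $h>1/(r-\alpha)$ is a bound for the resolvent of $P$ and $n_2\geq\ln h/\ln(r/\delta)$. Therefore
\begin{equation}\label{HL-threshold}
\varepsilon_1\leq(r-\alpha)^{1/(1-\ln r/\ln\delta)}.
\end{equation}

Theorem~\ref{th-upper} is deduced from the two criteria below, which are also the ones to use in computations. The first has the right order when $\rho\geq\delta$, the second when $\rho\leq\delta$. Neither needs a drift condition for $P$. For $r>\rho$, set
$$H(r):=\sum_{n\geq0}r^{-n-1}\tau(P^n)\ \leq\ \frac{C}{r-\rho}.$$

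\begin{pro}\label{pro-criteria}
Assume \eqref{E}, \eqref{CD}, $\|Q-P\|_1\leq K<\infty$, and \eqref{WD} for $Q$. Let $r\in(\alpha,1)$ and $N\in\N$.
\begin{enumerate}[(a)]
\item If $\kappa_1:=H(r)\,r^{-N}(K\delta^N+B\Delta)<1$, then
$$\forall n\geq0,\quad\tau(Q^n)\leq\frac{C}{1-\kappa_1}\Big(1+\frac{K}{r-\beta}\Big)r^n.$$
\item If $\kappa_2:=\dfrac{L}{r-\delta}\,r^{-N}\Big(C\rho^N+\dfrac{\Delta}{1-r}\Big)<1$, then
$$\forall n\geq0,\quad\tau(Q^n)\leq\frac{1}{1-\kappa_2}\Big(1+\frac{CL}{r-\beta}\Big)r^n.$$
\end{enumerate}
\end{pro}
\begin{proof}
Fix $n_0\in\N$ and a centered measure $\mu$ with $\|\mu\|_1\leq1$. Since $\alpha<r$, we have
\begin{equation}\label{conv}
\sum_{j=0}^{n-1}\rho^j\delta^{n-1-j}\leq\sum_{j\geq0}\beta^jr^{n-1-j}=\frac{r^n}{r-\beta}.
\end{equation}

$(a)$ Set $M:=\max\big(1,\max_{n\leq n_0}r^{-n}\tau(Q^n)\big)$, $\omega:=r^{-N}(K\delta^N+B\Delta)$ and $\nu_j:=\mu P^j(Q-P)$. By \eqref{pert} and \eqref{DF},
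\begin{equation}\label{a1}
\forall m\geq0,\quad\|\nu_jQ^m\|_1\leq\tau(P^j)\,(K\delta^m+B\Delta).
\end{equation}
We deduce that
\begin{equation}\label{a2}
\forall m\leq n_0,\quad\|\nu_jQ^m\|_1\leq\tau(P^j)\,(K\delta^m+\omega Mr^m).
\end{equation}
Indeed, if $m<N$, then $B\Delta\leq\omega r^m$. If $m\geq N$, then, since $\nu_jQ^N$ is centered, \eqref{a1} at time $N$ gives
$$\|\nu_jQ^m\|_1\leq\tau(Q^{m-N})\,\|\nu_jQ^N\|_1\leq Mr^{m-N}\,\tau(P^j)\,\omega r^N.$$
The first identity in \eqref{tele}, together with \eqref{a2}, \eqref{E} and \eqref{conv}, gives for $n\leq n_0$
$$\|\mu Q^n\|_1\leq C\rho^n+\sum_{j=0}^{n-1}\|\nu_jQ^{n-1-j}\|_1\leq\Big(C+\frac{CK}{r-\beta}+H(r)\,\omega M\Big)r^n.$$
Taking the supremum over $\mu$ and $n\le n_0$, and using $C\geq1$, we get $M\leq C+CK/(r-\beta)+\kappa_1M$. As $M$ is finite and $n_0$ is arbitrary, $(a)$ follows.

$(b)$ Set $a_n:=\|\mu Q^n\|_1$, $b_n:=\|\mu Q^n\|_0$, $M:=\max_{n\leq n_0}r^{-n}a_n$ and $\omega:=r^{-N}(C\rho^N+\Delta/(1-r))$. For $k\leq n\leq n_0$, apply the second identity in \eqref{tele}, at order $k$, to the centered measure $\mu Q^{n-k}$. By \eqref{E} and \eqref{pert},
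$$b_n\leq C\rho^ka_{n-k}+\Delta\sum_{j=n-k}^{n-1}a_j\leq C\rho^ka_{n-k}+\frac{\Delta M r^{n-k}}{1-r}.$$
If $n\geq N$, the choice $k=N$ gives $b_n\leq\omega Mr^n$. If $n<N$, the choice $k=n$ gives $b_n\leq C\rho^n+\omega Mr^n$, because $\Delta/(1-r)\leq\omega r^n$. So the latter bound holds for all $n\leq n_0$. Now $a_{n+1}\leq\delta a_n+Lb_n$ by \eqref{DF}. With \eqref{conv} we obtain, for $n\leq n_0$,
$$a_n\leq\delta^n+L\sum_{j=0}^{n-1}\delta^{n-1-j}b_j\leq\Big(1+\frac{CL}{r-\beta}+\frac{L\,\omega M}{r-\delta}\Big)r^n.$$
Thus $M\leq1+CL/(r-\beta)+\kappa_2M$, which proves $(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-upper}]
Set $\gamma:=\ln r/\ln\rho$ and $\theta:=\ln r/\ln\beta$, both in $(0,1)$. Condition~\eqref{cond} implies $\Delta<1$. We may take $K=2B$.

Assume first that $\rho\geq\delta$. We have $\tau(P^n)\leq\min(B,C\rho^n)$. Let $u$ be the real number such that $C\rho^u=B$, so that $r^{-u}=(C/B)^\gamma\leq C^\gamma$. Summing separately over $n\leq u$ and $n>u$ gives
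$$H(r)\leq Br^{-u-1}\Big(\frac1{1-r}+\frac{r}{r-\rho}\Big)\leq\frac{2BC^\gamma}{(1-r)(r-\rho)}.$$
For $N:=\lceil\ln\Delta/\ln\delta\rceil$ we have $\delta^N\leq\Delta$ and $r^{-N}\leq\Delta^{-\theta}/r$. Hence
$$\kappa_1\leq H(r)\,\frac{3B\Delta^{1-\theta}}{r}\leq\frac{6B^2\,\Phi(r)}{r(1-r)}\leq\frac12.$$

Assume next that $\rho<\delta$, so that $\theta=\gamma$. For $N:=\lceil\ln(\Delta/C)/\ln\rho\rceil$ we have $C\rho^N\leq\Delta$ and $r^{-N}\leq(C/\Delta)^\gamma/r$. Hence
$$\kappa_2\leq\frac{2L\,\Phi(r)}{r(1-r)}\leq\frac12.$$

In both cases Proposition~\ref{pro-criteria} gives
$$\tau(Q^n)\leq2C\Big(1+\frac{2B}{r-\beta}\Big)r^n\leq\frac{6BC}{r-\beta}\,r^n.$$
Lemma~\ref{lem-tau} and $1+B\leq2B$ then give \eqref{concl}.
\end{proof}

%=====================
\section{Matching lower bounds: solution to (Q2)}\label{sec-lower}
%=====================

In this section we fix $\rho,\delta\in(0,1)$, $C\geq2$ and $L>1-\delta$. Recall that $L\geq1-\delta$ is forced by \eqref{WD}. Set
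$$\lambda:=\min(L+\delta-1,\,1-\rho),\qquad \varpi:=\prod_{j\geq0}(1-\delta\beta^j)>0,\qquad A:=\frac{4}{\lambda\,\varpi\,\beta\rho}.$$
The constant $A$ depends on none of $C$, $r$, $\Delta$. So the next theorem shows that \eqref{cond} is necessary up to a constant factor, uniformly in these three parameters, as long as $r$ stays away from $1$.

\begin{theo}\label{th-lower}
There exist a countable space $\X$, a weight $V$ with $\min V=1$, and a Markov kernel $P$ satisfying \eqref{V} and \eqref{WD}, with the following property. For every $\Delta\in(0,1]$, there is a finite-rank Markov kernel $Q$ satisfying \eqref{WD} and \eqref{CD} such that
$$\forall r\in(\alpha,1),\qquad\Phi(r)\geq A\ \Longrightarrow\ \rho_V(Q)\geq r.$$
\end{theo}

The kernel $P$ moves down a ladder and then waits at its foot for a geometric time. The kernel $Q$ sends a small mass from the foot back to a high rung. When $\rho<\delta$, this alone does not suffice, because $P$ descends faster than \eqref{WD} requires. The kernel $Q$ then also uses the slack in \eqref{WD} at every rung to send mass back up.

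\begin{proof}
\emph{The kernel $P$.} Let $m\geq0$ be the largest integer such that $\rho^{-m}\leq C/2$. Let $\X:=\{o\}\cup\N$, $V(o):=1$, $V(n):=\max(1,\beta^{m-n})$, and
$$P(o,\cdot):=\dir_o,\qquad P(0,\cdot):=\rho\,\dir_0+(1-\rho)\,\dir_o,\qquad P(n,\cdot):=\dir_{n-1}\quad(n\geq1).$$
Put $U:=V-1$. For a Markov kernel $T$, Condition~\eqref{WD} reads $TU\leq\delta U+(L+\delta-1)$. We have
\begin{equation}\label{U}
\forall n\geq1,\quad U(n-1)\leq\delta\,U(n).
\end{equation}
Indeed both sides vanish if $n\leq m$, and otherwise $U(n-1)=\beta V(n)-1\leq\delta V(n)-\delta$. Hence $P$ satisfies \eqref{WD}.

Next, $P^k(V1_\N)(n)$ equals $V(n-k)$ if $k\leq n$, and $\rho^{k-n}$ if $k>n$. Since $\beta\leq\rho$, it is in both cases at most $\rho^k\max(\rho^{-n},\beta^{m-n})\leq\rho^{k-m}V(n)$. Therefore
$$\|P^k(n,\cdot)-\dir_o\|_1=P^k\big((V+1)1_\N\big)(n)\leq2\rho^{k-m}V(n)\leq C\rho^kV(n),$$
which is \eqref{V} with $\pi=\dir_o$.

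\emph{The kernel $Q$.} Let $s\geq1$ be the smallest integer such that $\beta^s\leq\Delta/2$, and let $N:=m+s$. Thus $V(N)=\beta^{-s}\geq2/\Delta$. Set
$$p_0:=\frac{\lambda}{V(N)},\qquad p_n:=\frac{\delta U(n)-U(n-1)}{U(N)-U(n-1)}\quad(1\leq n\leq N).$$
Then $p_n=0$ for $1\leq n\leq m$. For $m<n\leq N$, \eqref{U} gives
\begin{equation}\label{pn}
0\leq p_n\leq\delta\,\frac{U(n)}{U(N)}\leq\delta\,\frac{V(n)}{V(N)}=\delta\beta^{N-n}.
\end{equation}
Define $Q(x,\cdot):=\dir_o$ for $x=o$ and for $x>N$, and
\begin{align*}
Q(0,\cdot)&:=\rho\,\dir_0+p_0\,\dir_N+(1-\rho-p_0)\,\dir_o,\\
Q(n,\cdot)&:=(1-p_n)\,\dir_{n-1}+p_n\,\dir_N\qquad(1\leq n\leq N).
\end{align*}
This is a finite-rank Markov kernel. For all $x$ we have $\|Q(x,\cdot)-P(x,\cdot)\|_0\leq2V(x)/V(N)$, so \eqref{CD} holds. By the choice of the $p_n$,
\begin{equation}\label{QU}
QU=\delta U+p_0U(N)\,1_{\{0\}}\quad\text{on }\{0,\dots,N\},
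\end{equation}
and $QU=0$ elsewhere. Since $p_0U(N)\leq\lambda$, the kernel $Q$ satisfies \eqref{WD}.

\emph{The rate of $Q$.} Let $r\in(\alpha,1)$ with $\Phi(r)\geq A$, and let $G$ be the restriction of the matrix $Q$ to $\{0,\dots,N\}^2$. Define a positive measure $\ell=(\ell_n)_{0\le n\le N}$ by
$$\ell_N:=1,\qquad \ell_{n-1}:=\frac{(1-p_n)\,\ell_n}{r}\quad(2\leq n\leq N),\qquad \ell_0:=\frac{(1-p_1)\,\ell_1}{r-\rho}.$$
Then $(\ell G)_n=r\ell_n$ for $n<N$. Thus $\ell G=r\ell+\zeta\,\dir_N$ for some real $\zeta$. Integrating $U$, and using $U(o)=0$ and \eqref{QU}, we find
$$\zeta\,U(N)=p_0U(N)\,\ell_0-(r-\delta)\,\ell(U).$$
From \eqref{pn},
$$\ell_0\geq\frac{\varpi\,r^{1-N}}{r-\rho},\qquad \ell(U)\leq U(N)\sum_{n=m+1}^N\Big(\frac\beta r\Big)^{N-n}\leq\frac{r\,U(N)}{r-\beta}.$$
Since $(r-\rho)(r-\delta)=(r-\alpha)(r-\beta)$, it follows that
$$\zeta\geq\frac{r}{r-\rho}\Big(\varpi\,p_0\,r^{-N}-(r-\alpha)\Big).$$
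Let $\gamma:=\ln r/\ln\rho$ and $\theta:=\ln r/\ln\beta$. As $\beta^s\geq\beta\Delta/2$ and $\rho^{-m}\geq\rho C/2$, we have
$$\varpi\,p_0\,r^{-N}=\varpi\lambda\,(\beta^s)^{1-\theta}(\rho^{-m})^\gamma\geq\frac{\Delta^{1-\theta}C^\gamma}{A}\geq r-\alpha.$$
Hence $\zeta\geq0$, so that $\ell G^k\geq r^k\ell$ for all $k$. The centered measure $\mu:=\ell-\ell(1_\X)\,\dir_o$ thus satisfies $\|\mu Q^k\|_1\geq r^k\ell(1_\X)$. This proves $\rho_V(Q)\geq r$.
\end{proof}

\begin{rem}
The set $\{o,0,\dots,N\}$ is absorbing for both kernels, so the lower bound already holds for finite matrices. Irreducibility and aperiodicity would not help either. Let $\xi$ be a probability measure with full support and $\xi(V)\leq\delta+L$. Replacing each $T\in\{P,Q\}$ by $(1-t)T+t\,\xi(\cdot)1_\X$ preserves \eqref{WD} and \eqref{CD}, and multiplies $\tau(T^n)$ by $(1-t)^n$. Here $t>0$ can be arbitrarily small.
\end{rem}

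Consider all quadruples $(\X,V,P,Q)$ satisfying \eqref{V}, \eqref{CD}, and \eqref{WD} for both kernels, with the given $(C,\rho,\delta,L)$. Let $\rho^*(\Delta)$ be the supremum of $\rho_V(Q)$ over this class. Let $d^*(\Delta)$ be the supremum of $\|\pi_Q-\pi\|_{TV}$, where $\pi_Q$ is any $Q$-invariant probability measure.

\begin{cor}\label{cor-modulus}
\begin{enumerate}[(a)]
\item If $\rho\neq\delta$, set $\psi(\Delta):=C^{\ln\alpha/\ln\rho}\,\Delta^{1-\ln\alpha/\ln\beta}$. Then
$$\frac1A\leq\liminf_{\Delta\to0}\frac{\rho^*(\Delta)-\alpha}{\psi(\Delta)}\leq\limsup_{\Delta\to0}\frac{\rho^*(\Delta)-\alpha}{\psi(\Delta)}\leq\frac{12B^2}{\alpha(1-\alpha)}.$$
\item If $\rho=\delta$, then $\rho^*(\Delta)-\delta\sim\delta\ln\delta^{-1}\,\ln\ln\Delta^{-1}/\ln\Delta^{-1}$ as $\Delta\to0$.
\end{enumerate}
\end{cor}
\begin{proof}
Fix $t>0$. In case $(a)$, take $r:=\alpha+t\,\psi(\Delta)$. Then $(r-\alpha)\ln\Delta\to0$, so that $\Phi(r)\to1/t$. For small $\Delta$, Theorem~\ref{th-upper} gives $\rho^*(\Delta)\leq r$ if $t>12B^2/(\alpha(1-\alpha))$, and Theorem~\ref{th-lower} gives $\rho^*(\Delta)\geq r$ if $t<1/A$.

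In case $(b)$, set $\Lambda:=\ln\Delta^{-1}$ and $r:=\delta^{1-t\ln\Lambda/\Lambda}$. Then $r-\delta\sim t\,\delta\ln\delta^{-1}\ln\Lambda/\Lambda$ and $\Delta^{1-\ln r/\ln\delta}=\Lambda^{-t}$. So $\Phi(r)$ is of order $\Lambda^{1-t}/\ln\Lambda$. It tends to $0$ if $t=1$ and to $+\infty$ if $t<1$, and we conclude by the same two theorems.
\end{proof}

\begin{pro}\label{pro-TV-lower}
As $\Delta\to0$, we have $d^*(\Delta)\sim(B/\ln\beta^{-1})\,\Delta\ln\Delta^{-1}$.
\end{pro}
\begin{proof}
The upper bound is \eqref{TV}. Conversely fix $v\in[1,B)$. Let $\X:=\N$, $V(n):=v\beta^{-n}$ and $P(n,\cdot):=\dir_{\max(n-1,0)}$. Then \eqref{WD} holds, and so does \eqref{V}, since $\|P^k(n,\cdot)-\dir_0\|_1\leq2\beta^kV(n)$. For small $\Delta$, set $p:=v\Delta/2$, and let $N$ be the largest integer such that $pV(N)\leq(1-\delta)(B-v)$. Thus $N\sim\ln\Delta^{-1}/\ln\beta^{-1}$.

Let $Q$ coincide with $P$, except that $Q(0,\cdot):=(1-p)\,\dir_0+p\,\dir_N$. Then $\|Q-P\|_{0,1}=\Delta$ and $QV(0)\leq v+pV(N)\leq\delta v+L$. The mean return time to $0$ under $Q$ is $1+pN$. Hence
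$$\|\pi_Q-\dir_0\|_{TV}=\frac{2pN}{1+pN}\sim\frac{v}{\ln\beta^{-1}}\,\Delta\ln\Delta^{-1}.$$
It remains to let $v\uparrow B$.
\end{proof}

The case $v=1$ of this example shows that the logarithm also remains necessary under the normalization $\min V=1$ of \cite{HL14}.

%=====================
\section{The best bound on the essential spectral radius under drift/minorization conditions}\label{sec-ess}
%=====================

Recall that $r_{ess}(P):=\lim_n\big(\inf_F\|P^n-F\|_1\big)^{1/n}$, where $F$ runs over the compact operators on $\cB_1$. In this section we only assume that, for some $S\in\cX$ and some positive measure $\nu$,
\begin{equation}\label{DM}
PV\leq\delta V+L\,1_S\qquad\text{and}\qquad\forall x\in S,\quad P(x,\cdot)\geq\nu. \tag{DM}
\end{equation}
Set $\varepsilon:=\nu(1_\X)$ and $\sigma:=\max(0,L-\nu(V))$. It is proved in \cite[Th.~5.2]{HL14} that $r_{ess}(P)\leq(\delta\varepsilon+\sigma)/(\varepsilon+\sigma)$. We take $\varepsilon\in(0,1)$, since for $\varepsilon=1$ the set $S$ is an atom and $r_{ess}(P)\leq\delta$ \cite{HL14}. Define $w\ge1$, $j\in\N$ and $t\in[0,1)$ by
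$$w:=\max\Big(1,\frac{\delta+\sigma}{1-\varepsilon}\Big)=(1-t)\,\delta^{-j}+t\,\delta^{-j-1}.$$
Let $r_*$ be the unique positive root of
\begin{equation}\label{rstar}
(1-\varepsilon)\big((1-t)\,r^{-j-1}+t\,r^{-j-2}\big)=1.
\end{equation}
The left-hand side decreases in $r$. It is at least $(\delta+\sigma)/\delta$ at $r=\delta$, and equals $1-\varepsilon$ at $r=1$. Hence $\delta\leq r_*<1$, and $r_*>\delta$ if $\sigma>0$.

\begin{theo}\label{th-ess}
\begin{enumerate}[(a)]
\item Under \eqref{DM} we have $r_{ess}(P)\leq r_*$.
\item For all $\delta,\varepsilon\in(0,1)$ and $\sigma\geq0$ with $\delta+\sigma\geq1-\varepsilon$, there is an irreducible aperiodic kernel on a countable space which satisfies \eqref{DM} with these parameters and has $r_{ess}(P)=r_*$.
\end{enumerate}
\end{theo}

The condition $\delta+\sigma\geq1-\varepsilon$ is automatic if $V(x_0)=1$ for some $x_0$, as in \cite{HL14}. Indeed we then have $x_0\in S$ and $1-\varepsilon\leq PV(x_0)-\nu(V)\leq\delta+\sigma$. So $r_*$ is the best bound in terms of $(\delta,\varepsilon,\sigma)$. In particular the inequality $r_{ess}(P)\leq\delta$, whose extension is asked about in \cite{HL14}, can fail as soon as $\sigma>0$.

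Let $a:=1+\ln w/\ln\delta^{-1}$. The number $(1-\varepsilon)^{1/a}$ appears in the estimates of regeneration times in \cite{RT99,Bax05}. Qin and Hobert \cite{QH21} studied its optimality as a convergence rate, and built a cyclic chain with rate $(1-\varepsilon)^{1/\lfloor a\rfloor}$. The root $r_*$ lies between these two numbers. Our test function is a piecewise linear version of the power of $V$ that gives the first one. Our example consists of infinitely many copies of the Qin--Hobert cycle, with a random length. Related spectral bounds, on spaces weighted by a power of $V$, are given in \cite{HL24}.

\begin{proof}
$(a)$ Write $r:=r_*$. Let $\varphi$ be the function on $[1,+\infty)$ which satisfies $\varphi(\delta^{-n})=r^{-n}$ for $n\in\N$ and is affine between these points. Its right derivative on $[\delta^{-n},\delta^{-n-1})$ is
$$\varphi'=\frac{r^{-1}-1}{\delta^{-1}-1}\Big(\frac\delta r\Big)^n.$$
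So $\varphi$ is increasing and concave, and $1\leq\varphi(v)\leq v$. Moreover $\varphi(\delta v)=r\varphi(v)$ for $v\geq1/\delta$, and \eqref{rstar} says that $(1-\varepsilon)\varphi(w)=r$.

Consider the nonnegative kernel $R:=P-\nu(\cdot)1_S$. It satisfies $RV\leq\delta V+\sigma1_S$. We claim that
\begin{equation}\label{Rphi}
R(\varphi\circ V)\leq r\,\varphi\circ V.
\end{equation}
Let $x\in\X$ and $v:=V(x)$. If $x\notin S$, then $1\leq PV(x)\leq\delta v$, and Jensen's inequality gives $R(\varphi\circ V)(x)\leq\varphi(\delta v)=r\varphi(v)$. If $x\in S$, then $R(x,\cdot)$ has mass $1-\varepsilon$, and Jensen's inequality gives
$$R(\varphi\circ V)(x)\leq g(v):=(1-\varepsilon)\,\varphi\Big(w+\frac{\delta(v-1)}{1-\varepsilon}\Big).$$
We have $g(1)=r\varphi(1)$. The argument of $\varphi$ in $g(v)$ is at least $\max(1,\delta v)$, so that
$$g'(v)\leq\delta\,\varphi'\big(\max(1,\delta v)\big)\leq r\,\varphi'(v).$$
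The last step is an equality for $v\geq1/\delta$, and follows from $\delta\leq r$ for $v<1/\delta$. Hence $g\leq r\varphi$, and \eqref{Rphi} is proved.

It follows that $R^n1_\X\leq r^nV$. Therefore
$$R^nV\leq\delta^nV+\sigma\sum_{i=0}^{n-1}\delta^{n-1-i}R^i1_\X\leq\Big(1+\frac{n\sigma}{r}\Big)r^nV.$$
Since $P^n-R^n$ has finite rank, $r_{ess}(P)\leq r$.

$(b)$ Let $\X:=\{0,\dots,\lceil j+t\rceil\}\times\N$, $V(i,n):=\delta^{-i}$, $S:=\{0\}\times\N$, $L:=\sigma+\varepsilon$ and $\nu:=\varepsilon\sum_n2^{-n-1}\dir_{(0,n)}$. Set $P((i,n),\cdot):=\dir_{(i-1,n)}$ for $i\geq1$, and
$$P((0,n),\cdot):=\nu+(1-\varepsilon)\big((1-t)\,\dir_{(j,n)}+t\,\dir_{(j+1,n)}\big).$$
This kernel is irreducible and aperiodic. We have $PV=\delta V$ off $S$, and $PV=\varepsilon+(1-\varepsilon)w=\delta+L$ on $S$. Since $\nu(V)=\varepsilon$, Condition~\eqref{DM} holds with the required parameters. For any bounded sequence $(c_n)$ with $\sum_n2^{-n}c_n=0$, the function $f(i,n):=c_nr_*^{-i}$ satisfies $Pf=r_*f$ by \eqref{rstar}. So $r_*$ is an eigenvalue of infinite multiplicity, and $r_{ess}(P)\geq r_*$.
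\end{proof}

%=====================
\section{Application to approximation and truncation}\label{sec-appli}
%=====================

\subsection{From the approximating kernels to $P$}

We now exchange the roles of the kernels: an approximation $P_k$ is the reference kernel, and $P$ is its perturbation. In contrast with \cite[Th.~4.1]{HL14}, the kernel $P$ is not assumed to be ergodic or quasi-compact.

\begin{cor}\label{cor-back}
Let $P$ and $P_k$, $k\geq1$, be Markov kernels satisfying \eqref{WD} with the same constants. Assume that $\|P_k-P\|_{0,1}\leq\Delta_k$, where $\Delta_k>0$ and $\Delta_k\to0$.
\begin{enumerate}[(a)]
\item Suppose that some $P_k$ satisfies \eqref{E} with constants $(C_k,\rho_k)$, and that $r\in(\max(\rho_k,\delta),1)$ satisfies \eqref{cond} with $(C_k,\rho_k,\Delta_k)$ in place of $(C,\rho,\Delta)$. Then $P$ is $V$-geometrically ergodic with rate $r$ and constant $12B^2C_k/(r-\min(\rho_k,\delta))$.
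\item Every $r$ with $\max(\rho_V(P),\delta)<r<1$ is obtained from $(a)$ for all large $k$.
\item $P$ is $V$-geometrically ergodic if and only if $B\,\Delta_k\sum_{n\geq0}\tau(P_k^n)<1$ for some $k$.
\end{enumerate}
\end{cor}
\begin{proof}
Assertion $(a)$ is Theorem~\ref{th-upper}. For $(b)$, choose $\max(\rho_V(P),\delta)<\rho<r'<r$. Then $P$ satisfies \eqref{E} for some $C$. By Theorem~\ref{th-upper}, for large $k$ the kernel $P_k$ satisfies \eqref{E} with rate $r'$ and a constant $C'$ independent of $k$. Condition~\eqref{cond} for $(C',r',\Delta_k)$ then holds at $r$ for large $k$. This uniform bound also proves the necessity in $(c)$.

Conversely, if the inequality in $(c)$ holds, then $P_k$ satisfies \eqref{E} by submultiplicativity. The associated function $H$ is continuous at $1$, and $H(1)B\Delta_k<1$. Choosing first $N$ large and then $r$ close to $1$ gives $\kappa_1<1$ in Proposition~\ref{pro-criteria}.
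\end{proof}

The threshold in $(c)$ is exact. On two points, take $V\equiv B$, $P=I$ and $P_k=(1-1/k)I+\Pi/k$, where all entries of $\Pi$ equal $1/2$. Then $\Delta_k=1/(kB)$ and $\sum_n\tau(P_k^n)=k$, while $P$ is not ergodic.

\subsection{Truncation and a numerical example}

Let $\X=\N$, let $V$ be nondecreasing and unbounded, and let $P$ satisfy \eqref{WD}. Take $k$ with $V(k)\geq B$. For $i\leq k$, let $P_k(i,\cdot)$ be the image of $P(i,\cdot)$ under $n\mapsto\min(n,k)$. Let $\pi_k$ be an invariant probability measure of this finite matrix, and set $P_k(i,\cdot):=\pi_k$ for $i>k$. Then $P_kV(i)\leq PV(i)$ for $i\leq k$, and $P_kV(i)\leq B\leq\delta V(i)+L$ for $i>k$. So $P_k$ satisfies \eqref{WD}. As in \cite[Lem.~6.1]{HL14}, Markov's inequality allows us to take
$$K=2(\delta+L),\qquad\Delta_k=K/V(k).$$
Thus Corollary~\ref{cor-back} and Propositions~\ref{pro-TV} and \ref{pro-criteria} apply.

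Consider the random walk of \cite[Sect.~6.3]{HL14}. From $i\geq2$ it makes the steps $-2,-1,+1$ with probabilities $1/2,1/3,1/6$, and $P(0,0)=P(0,1)=P(1,0)=P(1,2)=1/2$. The weight is $V(i)=z^i$, where $z\approx2.18$ solves $z^3=2z+6$. Condition~\eqref{WD} holds with $\delta=0.622$ and $L=1.53$. Hence $B\leq4.05$, $K\leq4.31$ and $\Delta_{45}\leq2.6\cdot10^{-15}$.

We take as input the matrix computation reported in \cite[Table~2]{HL14}, which gives $\tau(P_{45}^n)\leq4.4\cdot0.75^n$. With $r=0.76$ and $N=70$ we find
$$\kappa_1\leq440\cdot0.76^{-70}\big(4.31\cdot0.622^{70}+4.05\cdot2.6\cdot10^{-15}\big)<0.003.$$
Proposition~\ref{pro-criteria}$(a)$ and Lemma~\ref{lem-tau} then yield
$$\forall n\geq0,\quad\|P^n-\pi(\cdot)1_\N\|_1\leq720\cdot0.76^n.$$
For the same truncation level and the same rate, the bound in \cite[Table~1]{HL14} is $1.348\cdot10^{14}\cdot0.76^{n+1}$.

%=====================
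\section{Conclusion}
%=====================

Theorems~\ref{th-upper} and \ref{th-lower} give the exact order of the loss of rate under weak perturbation for every pair $(\rho,\delta)$. The leading constant is also identified for the rate when $\rho=\delta$, and for the invariant measure in all cases. Two points are not settled here. When $\rho\neq\delta$, the two constants in Corollary~\ref{cor-modulus} differ, and we have not determined their best dependence on $(\rho,\delta,L)$. Also, Condition~\eqref{cond} contains a factor $1-r$ which is absent from Theorem~\ref{th-lower}, so we make no claim of optimality in the joint limit $r\to1$, $C\to\infty$.

\begin{thebibliography}{99}

\bibitem{Bax05} P.~H. Baxendale. Renewal theory and computable convergence rates for geometrically ergodic Markov chains. \emph{Ann. Appl. Probab.} 15 (2005), 700--738.

\bibitem{BM01} C. Bose and R. Murray. The exact rate of approximation in Ulam's method. \emph{Discrete Contin. Dynam. Systems} 7 (2001), 219--235.

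\bibitem{FHL13} D. Ferr\'e, L. Herv\'e and J. Ledoux. Regular perturbation of $V$-geometrically ergodic Markov chains. \emph{J. Appl. Probab.} 50 (2013), 184--194.

\bibitem{GNS15} S. Galatolo, I. Nisoli and B. Saussol. An elementary way to rigorously estimate convergence to equilibrium and escape rates. \emph{J. Comput. Dyn.} 2 (2015), 51--64.

\bibitem{HL14} L. Herv\'e and J. Ledoux. Approximating Markov chains and $V$-geometric ergodicity via weak perturbation theory. \emph{Stochastic Process. Appl.} 124 (2014), 613--638. Statement numbers refer to arXiv:1309.2857.

\bibitem{HL24} L. Herv\'e and J. Ledoux. Explicit bounds for spectral theory of geometrically ergodic Markov kernels and applications. \emph{Bernoulli} 30 (2024), 581--609.

\bibitem{HLP} L. Herv\'e and J. Ledoux. Computable bounds for solutions to Poisson's equation and perturbation of Markov kernels. HAL preprint hal-04259531.

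\bibitem{Kar96} N.~V. Kartashov. \emph{Strong Stable Markov Chains}. VSP, Utrecht, 1996.

\bibitem{KL99} G. Keller and C. Liverani. Stability of the spectrum for transfer operators. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 28 (1999), 141--152.

\bibitem{Liv01} C. Liverani. Rigorous numerical investigation of the statistical properties of piecewise expanding maps. A feasibility study. \emph{Nonlinearity} 14 (2001), 463--490.

\bibitem{MRS20} F. Medina-Aguayo, D. Rudolf and N. Schweizer. Perturbation bounds for Monte Carlo within Metropolis via restricted approximations. \emph{Stochastic Process. Appl.} 130 (2020), 2200--2227.

\bibitem{Mit05} A.~Yu. Mitrophanov. Sensitivity and convergence of uniformly ergodic Markov chains. \emph{J. Appl. Probab.} 42 (2005), 1003--1014.

\bibitem{QH21} Q. Qin and J.~P. Hobert. On the limitations of single-step drift and minorization in Markov chain convergence analysis. \emph{Ann. Appl. Probab.} 31 (2021), 1633--1659.

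\bibitem{RT99} G.~O. Roberts and R.~L. Tweedie. Bounds on regeneration times and convergence rates for Markov chains. \emph{Stochastic Process. Appl.} 80 (1999), 211--229.

\bibitem{RS18} D. Rudolf and N. Schweizer. Perturbation theory for Markov chains via Wasserstein distance. \emph{Bernoulli} 24 (2018), 2610--2639.

\bibitem{SS00} T. Shardlow and A.~M. Stuart. A perturbation theory for ergodic Markov chains and application to numerical approximations. \emph{SIAM J. Numer. Anal.} 37 (2000), 1120--1137.

\bibitem{Twe98} R.~L. Tweedie. Truncation approximations of invariant measures for Markov chains. \emph{J. Appl. Probab.} 35 (1998), 517--536.

\end{thebibliography}

\end{document}
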